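# Sewing constraints on unoriented world sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine a complete and irredundant set of sewing constraints for two-dimensional conformal field theories on surfaces that may have boundaries and need not be orientable. Neither rationality nor an identity field is assumed. The set consists of the nine constraints of Sonoda, Lewellen and Fioravanti–Pradisi–Sagnotti, and two more that involve the boundary state. The nine suffice for all channels in which the boundary state does not occur, and five of them suffice for such channels on a surface with boundary. As an application we classify the unoriented extensions of a rational open-closed theory with simple bulk algebra and boundary algebra of non-zero dimension. They correspond bijectively to the reversions of the boundary algebra.

**Contents**

1. Introduction and Summary
2. Unoriented open-closed world sheets
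3. Rational solutions to the sewing constraints
4. Proof of Theorem 3.3

Appendix A. Proof of Theorem 2.5

## 1 Introduction and Summary

A correlator of a two-dimensional conformal field theory (CFT) is computed by cutting the world sheet into elementary pieces. The sewing constraints demand that the answer be independent of the cuts. For world sheets with boundaries and crosscaps, a list of nine constraints has been in use since 1993: two on closed oriented surfaces [So], four with boundaries [Le], and three with crosscaps [FPS].

The induction sketched in [FPS] suggests that this list is complete. A recent study of Liouville theory [CER, Sect. 2.2] records completeness as proved for rational theories on oriented surfaces, and assumes it in the non-rational case. We decide this question and use the answer to classify unoriented rational theories.

The relation to earlier work is as follows.

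- **Oriented world sheets.** Kaufmann and Penner [KP] show that four moves connect the open-closed decompositions of an oriented surface with marked points on its boundary circles. We use their idea of trading closed cuts for arcs. Kong, Li and Runkel [KLR] present the oriented solutions by generators and relations, with the identity fields among the generators, and identify the rational solutions with Cardy algebras. Under a non-degeneracy assumption such a solution is determined by its boundary algebra [FFRS2, KR].

- **Unoriented world sheets.** For surfaces without physical boundary, the required moves were found by Papadopoulos and Penner [PP], extending [HT]. We use their theorem. Unoriented open-closed *topological* field theories are treated in [AN], and the topology of the related moduli spaces and cut complexes in [Br, Pi]. In rational CFT, every Jandl algebra is known to produce consistent unoriented correlators [FRS, FFRS1].

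- **This paper.** Theorem 2.5 shows that eleven relations are necessary and sufficient for consistency on all stable world sheets. The customary nine suffice for all decompositions that avoid the one-point function on the disc. Proposition 2.8 shows that none of the eleven can be omitted. Example 2.9 satisfies the nine but is inconsistent for every choice of that one-point function. Theorem 3.3 adds the converse to the existence result of [FRS, FFRS1]: an unoriented extension of a non-degenerate rational theory is the same as a Jandl structure on its boundary algebra.

Our argument never inserts an identity field. This matters for non-compact theories, where the identity need not be a normalisable state.

Theorem 2.5 concerns the implications between constraints, and it takes the sewing maps as given. We do not prove that the sums or integrals defining these maps converge in Liouville theory or in any other particular non-rational model.

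## 2 Unoriented open-closed world sheets

### 2.1 World sheets and cuts

**Definition 2.1.** A *world sheet* is a compact surface $X$ with a finite set of marked points. No orientation is chosen, and none need exist. Marked points in the interior are *bulk points*, and those on $\partial X$ are *boundary points*. If there are $n$ bulk points and $m$ boundary points, put
$$e(X)=-2\chi(X)+2n+m .$$
A connected world sheet is *stable* if $e(X)>0$.

Homeomorphisms and isotopies preserve the set of marked points. A *segment* is a component of $\partial X$ with the boundary points removed. It is an interval or a whole circle.

We use the following names.

- $S_n$, $T_n$, $RP_n$ and $Kl_n$ are the sphere, torus, projective plane and Klein bottle with $n$ bulk points.
- $D_{n,m}$ is the disc with $n$ bulk points and $m$ boundary points.
- $An_{m,m'}$ is the annulus with $m$ and $m'$ points on its two boundary circles.
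- $Mb_m$ is the Möbius band with $m$ boundary points.

The five *generators* are
$$S_3,\qquad D_{1,1},\qquad D_{0,3},\qquad D_{1,0},\qquad RP_1 .$$
They carry, in this order, the bulk, bulk-boundary and boundary structure constants, the boundary state and the crosscap state. The last two have $e=0$ and are called *caps*. A world sheet is *admissible* if it is stable or a cap.

A *cut* is a two-sided embedded circle in the interior, or a properly embedded arc, that avoids the marked points. Let $E$ be a finite set of disjoint cuts. We write $X|E$ for the result of cutting along $E$ and collapsing both copies of each cut to new marked points. A circle produces two bulk points, and an arc produces two boundary points. The components of $X|E$ are the *pieces*. Note that $e(X|E)=e(X)$.

**Definition 2.2.** Let $X$ be admissible. The set $E$ is a *cut system* if all pieces are admissible. It is a *decomposition* if all pieces are homeomorphic to generators.

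A subset of a cut system is again a cut system. Indeed, erasing a cut could produce an inadmissible piece only by joining two caps. That piece would have no marked points, so it would be all of $X$, which is admissible.

Every admissible world sheet has a decomposition. For $\partial X=\emptyset$ this follows from the classification of surfaces, and for stable $X$ with boundary from Lemma A.1.

### 2.2 Sewing functors

**Definition 2.3.** A *sewing functor* $F$ consists of

- a set $F(X)$ for each admissible $X$;
- bijections $f_*:F(X)\to F(X')$ for homeomorphisms $f:X\to X'$, functorial in $f$ and depending only on its isotopy class;
- for each cut system $E$ on $X$, a map
$$\mathrm{sew}_E:\prod_{Y\text{ piece of }X|E}F(Y)\longrightarrow F(X).$$

The maps $\mathrm{sew}_E$ must commute with homeomorphisms and satisfy $\mathrm{sew}_\emptyset=\mathrm{id}$. For $E\subset E'$ we also require
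$$\mathrm{sew}_{E'}=\mathrm{sew}_E\circ\prod_Y \mathrm{sew}_{E'_Y},\tag{2.1}$$
where $E'_Y$ consists of the cuts of $E'\setminus E$ that lie in the piece $Y$ of $X|E$.

A *solution to the sewing constraints* is a family $Z(X)\in F(X)$ that is preserved by all maps $f_*$ and $\mathrm{sew}_E$.

**Remark 2.4.** (i) In CFT, $F(X)$ is the space of conformal blocks in which the correlator of $X$ lies, and sewing is the sum over intermediate states. Boundary conditions are included by taking a product over the labellings of the segments. The definition requires no finiteness, no semisimplicity and not even linearity.

(ii) Marked points carry no local coordinates. This means that integrality of the bulk spins and the action of parity on the fields are built into $F$. Section 3 makes this explicit for rational theories.

### 2.3 Generators and relations

A *set of vertices* $v$ consists of elements $v_Y\in F(Y)$ for the five generators $Y$, each invariant under all homeomorphisms of $Y$. It determines an element $v_{Y'}$ for every $Y'$ homeomorphic to a generator. A decomposition $P$ of $X$ then has the *amplitude*
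$$Z(P)=\mathrm{sew}_P\big((v_Y)_Y\big)\in F(X).$$
We have $f_*Z(P)=Z(fP)$. In particular, isotopic decompositions have equal amplitudes.

Each row of the following table specifies a world sheet $X_i$ and two of its decompositions. *Relation* R$i$ is the single equation $Z(P_i)=Z(Q_i)$.

| | $X_i$ | $P_i$ | $Q_i$ |
|---|---|---|---|
| R1 | $D_{0,4}$ | arc separating points $1,2$ from $3,4$ | arc separating $2,3$ from $4,1$ |
| R2 | $D_{1,2}$ | arc around the bulk point, with both ends on one segment | the same for the other segment |
| R3 | $D_{2,1}$ | circle around both bulk points | two arcs, each cutting off a $D_{1,1}$ |
| R4 | $An_{1,1}$ | core circle | two arcs joining the boundary circles, giving two pieces $D_{0,3}$ |
| R5 | $Mb_1$ | circle parallel to the boundary | non-separating arc |
| R6 | $S_4$ | circle around two bulk points | another such circle, with intersection number two |
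| R7 | $T_1$ | non-separating circle | circle crossing it once |
| R8 | $RP_2$ | boundary of a neighbourhood of a one-sided curve | the same for the other isotopy class of one-sided curves |
| R9 | $Kl_1$ | two-sided non-separating circle | boundaries of two disjoint Möbius bands whose cores each cross that circle once |
| R10 | $An_{1,0}$ | core circle | arc joining the boundary circles |
| R11 | $D_{2,0}$ | circle around both bulk points | arc separating them |

Relations R1–R4 are those of [Le], R6 and R7 those of [So], and R5, R8 and R9 those of [FPS].

**Theorem 2.5.** Let $F$ be a sewing functor, $v$ a set of vertices, and $P,Q$ two decompositions of a stable world sheet $X$. Then $Z(P)=Z(Q)$ in each of the following cases.

(a) $\partial X\neq\emptyset$, neither $P$ nor $Q$ has a piece $D_{1,0}$, and R1–R5 hold.

(b) $\partial X\neq\emptyset$, and R1–R5, R10 and R11 hold.

(c) $\partial X=\emptyset$, and R6–R9 hold.

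Consequently, restriction to the generators is a bijection from the solutions to the sewing constraints onto the sets of vertices that satisfy R1–R11.

The proof is given in Appendix A.

Part (a) does not use the relations on closed surfaces, so it can be used to derive them. For a bulk point $p$ of $X$, let $X^p$ be obtained by removing a small disc around $p$ and marking one point on the new boundary circle. A circle $c$ parallel to this boundary cuts $X^p$ into $X$ and $D_{1,1}$. Define
$$H_p:F(X)\to F(X^p),\qquad H_p(x)=\mathrm{sew}_c(x,v_{D_{1,1}}).\tag{2.2}$$

**Corollary 2.6.** Suppose that the maps $H_p$ are injective. Then R1–R5 imply R6–R9.

*Proof.* Let $6\le i\le 9$ and let $p$ be a bulk point of $X_i$. By (2.1),
$$H_pZ(P_i)=Z(P_i\cup\{c\}),\qquad H_pZ(Q_i)=Z(Q_i\cup\{c\}).$$
The right-hand sides agree by Theorem 2.5(a). ∎

**Remark 2.7.** Suppose the theory has a boundary identity field. By this we mean an insertion, compatible with sewing, that turns $v_{D_{1,1}}$ into $v_{D_{1,0}}$ and turns $v_{D_{0,3}}$ into a strip acting as the identity. Inserting it into R4 and R3 gives R10 and R11. For such theories, Theorem 2.5 says that the customary list R1–R9 is complete.

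### 2.4 Examples: no relation can be omitted

**Proposition 2.8.** For each $i\in\{1,\dots,11\}$ there are a sewing functor and a set of vertices that satisfy all relations except R$i$.

*Proof.* A *move of type $j$* on a decomposition is the following operation. Choose a subset $E$ of the decomposition and a homeomorphism $f$ from $X_j$ onto a piece of $X|E$, such that the remaining cuts in this piece form $fP_j$. Replace these cuts by $fQ_j$. The inverse operation is also a move of type $j$.

Let $F(X)$ be the set of decompositions of $X$ modulo isotopy and moves of all types $j\neq i$. Let $\mathrm{sew}_E$ take the union of $E$ with the given decompositions of the pieces. This is a sewing functor. Take the empty decompositions as vertices. Then $Z(P)$ is the class of $P$, so R$j$ holds for $j\ne i$.

The decomposition $P_i$ has exactly one cut. Any move applied to it therefore has $E=\emptyset$, so that $X_j$ is homeomorphic to $X_i$. This forces $j=i$. Thus the class of $P_i$ is its isotopy class, which does not contain $Q_i$. ∎

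Taking free vector spaces makes these examples linear. The next example shows that R1–R9 need not admit any consistent boundary state.

**Example 2.9.** Let $H_{\rm cl}=\mathbb C^2$ and $H_{\rm op}=\mathbb C$, with their standard symmetric bilinear forms. Let $F(X)$ be the tensor product of one copy of $H_{\rm cl}$ for each bulk point and one copy of $H_{\rm op}$ for each boundary point. Sewing is contraction. With $u=(1,\sqrt{-1})$, put
$$v_{D_{1,1}}=u\otimes 1,\qquad v_{S_3}=0,\qquad v_{D_{0,3}}=0,\qquad v_{RP_1}=0 .$$
Every amplitude in R1–R9 other than $Z(P_4)$ contains a zero vertex, and $Z(P_4)=(u,u)=0$. So R1–R9 hold.

However, $Z(Q_{11})=u\otimes u\neq0$. On the other hand $Z(P_{11})$ contains $v_{S_3}$, and so it vanishes for every choice of $v_{D_{1,0}}$.

## 3 Rational solutions to the sewing constraints

### 3.1 Conformal blocks on the double

Let $\mathcal C$ be a semisimple modular tensor category over $\mathbb C$, with braiding $c$ and twist $\theta$.

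The double $\widehat X$ of a world sheet is its orientation cover, with the two sheets glued along the boundary. It is a closed oriented surface with an orientation-reversing involution. Every homeomorphism of world sheets lifts canonically to an orientation-preserving homeomorphism of the doubles.

A *frame* at a boundary point is a direction along the boundary, or equivalently a local orientation. A frame at a bulk point is a local orientation together with a tangent ray. A framed boundary point lifts to a point of $\widehat X$ with a tangent ray, and we label it by an object of $\mathcal C$. A framed bulk point lifts to an ordered pair of such points, and we label it by an object of $\mathcal C\boxtimes\mathcal C$.

Let $V(X;\dots)$ be the Reshetikhin–Turaev space of the labelled double, taken to be covariant in the labels. We use the following properties; see [Tu, Ch. IV, V] and [BK, Ch. 5].

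**(V1)** Homeomorphisms that preserve frames and labels act on $V$. Isotopies of the marked points and frames act by parallel transport. Disjoint unions go to tensor products.

**(V2)** Give the two points created by a cut matching frames and dual labels $U^\vee,U$. Then there is a sewing map to $V(X)$. It is dinatural in $U$, and it commutes with homeomorphisms and with sewing along other cuts.

**(V3)** For a circle cut $\gamma$, sewing gives an isomorphism
$$\bigoplus_{U}V(X|\gamma;U^\vee,U)\xrightarrow{\ \cong\ }V(X),$$
where $U$ runs over the simple objects of $\mathcal C\boxtimes\mathcal C$.

As in [FRS, FFRS1], the Lagrangian subspace of $H_1(\widehat X;\mathbb R)$ is the $(-1)$-eigenspace of the involution. No anomaly factors occur. The involution extends over the cobordisms used in (V1) and (V2). Each Maslov index that arises thus belongs to three Lagrangian subspaces preserved by a map that reverses the intersection form. Such an index equals its own negative.

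### 3.2 Unoriented extensions and Jandl algebras

Let $(A,m,\eta,\Delta,\varepsilon)$ be a special symmetric Frobenius algebra in $\mathcal C$. Let $B$ be its full centre and $\iota$ the canonical bulk-boundary morphism. We need two known results.

- The triple $(A|B,\iota)$ is a Cardy algebra [KR, Thm. 3.18]. Every Cardy algebra with simple bulk algebra and $\dim A\neq0$ is of this form [KR, Prop. 3.16, Thm. 3.21].
- A Cardy algebra determines vectors $\mathrm{Cor}(X)\in V(X)$ for all *oriented* world sheets, with labels $A$ and $B$ and with frames compatible with the orientation. These vectors are invariant under orientation-preserving homeomorphisms, and they are compatible with sewing by the Frobenius pairings [KLR, Thm. 3.8].

Write $\kappa=\varepsilon\circ m$ for the pairing of $A$. We regard the pairing of $B$ as a vector $\omega\in V(S_2;B^\vee,B^\vee)$.

To forget the orientation we must identify the spaces $V$ for different frames.

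*Boundary points.* Let $h$ be the transport along half a turn of the tangent ray in $\widehat X$, in the sense for which $h^2$ acts as $\theta_A^{-1}$. Choose $\sigma:A\to A$ with $\sigma^2=\theta_A$. Then $\sigma h$ squares to the identity, and we use it to identify the two frames.

Reversing the local orientation along an arc turns the two matching rays by half a turn in opposite senses. Since $\sigma h=\sigma^{-1}h^{-1}$, sewing by $\kappa$ is independent of the frames exactly when
$$\kappa\circ(\sigma\otimes\mathrm{id})=\kappa\circ(\mathrm{id}\otimes\sigma).\tag{3.1}$$

*Bulk points.* A full turn of the ray acts by $\theta\boxtimes\theta^{-1}$ or its inverse, and this is the identity on $B$. Reversing the local orientation exchanges the two factors of $\mathcal C\boxtimes\mathcal C$. We write this exchange as $U\mapsto U^{s}$. A *parity* is a morphism $\Omega:B\to B^s$ with $\Omega^s\circ\Omega=\mathrm{id}$. It identifies all frames at a bulk point.

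Give $B^\vee$ the dual parity. By dinaturality, the sewing of $B^\vee$ to $B$ in (V2) is then independent of the frames. Sewing by $\omega$ is independent of the frames exactly when
$$\omega\text{ is invariant under all homeomorphisms of }S_2 .\tag{3.2}$$

If (3.1) and (3.2) hold, the spaces $V(X)$ with these identifications form a sewing functor $F_{\sigma,\Omega}$.

**Definition 3.1.** An *unoriented extension* of $\mathrm{Cor}$ is a triple $(\sigma,\Omega,Z)$. Here $\sigma^2=\theta_A$, the morphism $\Omega$ is a parity, and (3.1) and (3.2) hold. The family $Z$ is a solution to the sewing constraints for $F_{\sigma,\Omega}$ that agrees with $\mathrm{Cor}$ on all oriented admissible world sheets.

The opposite Frobenius algebra is $A^{\rm op}=(A,\ m\circ c_{A,A},\ \eta,\ c_{A,A}^{-1}\circ\Delta,\ \varepsilon)$. The following notion is due to [FRS].

**Definition 3.2.** A *reversion* of $A$ is an isomorphism of Frobenius algebras $\sigma:A\to A^{\rm op}$ with $\sigma^2=\theta_A$. The pair $(A,\sigma)$ is called a *Jandl algebra*.

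**Theorem 3.3.** The assignment $(\sigma,\Omega,Z)\mapsto\sigma$ is a bijection from the unoriented extensions of $\mathrm{Cor}$ onto the reversions of $A$.

**Remark 3.4.** (i) In particular, the parity of the bulk fields and the crosscap state, including its sign, are determined by the parity of the boundary fields. If $A$ has no reversion, then this open-closed theory has no unoriented extension.

(ii) The existence half of the theorem corresponds to the results of [FRS, FFRS1]. We do not use them. In our proof the constraints on $RP_2$ and $Kl_1$ follow from Corollary 2.6 without calculation.

## 4 Proof of Theorem 3.3

We first treat world sheets without bulk points. We then describe bulk insertions in terms of holes, and use this description to construct $\Omega$ and the crosscap state.

### 4.1 The open sector

**Lemma 4.1.** Let $\sigma^2=\theta_A$. Then $\sigma$ is a reversion if and only if (3.1) holds and $t=\mathrm{Cor}(D_{0,3})$ is invariant under all homeomorphisms.

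*Proof.* Write $c=c_{A,A}$. Symmetry of $A$ says that $\kappa\circ c\circ(\theta_A\otimes\mathrm{id})=\kappa$. Hence (3.1) is equivalent to $\kappa\circ c\circ(\sigma\otimes\sigma)=\kappa$. In terms of the inverse copairing $\nu=\Delta\circ\eta$, this reads
$$(\sigma\otimes\sigma)\circ c\circ\nu=\nu.\tag{4.1}$$

The vector $t=(\Delta\otimes\mathrm{id})\circ\nu=(\mathrm{id}\otimes\Delta)\circ\nu$ is invariant under rotations of the disc. It therefore suffices to consider one reflection.

Identify the double with the Riemann sphere, with the marked points at $-1,0,1$. The reflection lifts to $z\mapsto-z$. This map is the end of a rotation through $\pi$, which we take in the sense opposite to $h$. The turning of the rays then cancels $h$. The reflection thus acts on $\mathrm{Hom}(\mathbf 1,A^{\otimes3})$ by
$$\sigma^{\otimes3}\circ c_{A\otimes A,A}\circ(c\otimes\mathrm{id}).$$

By naturality of the braiding and (4.1), it sends $t$ to $(\mathrm{id}\otimes\Delta')\circ\nu$, where
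$$\Delta'=(\sigma\otimes\sigma)\circ c\circ\Delta\circ\sigma^{-1}.$$
Since $\nu$ is non-degenerate, $t$ is invariant exactly when $\Delta'=\Delta$.

The two conditions therefore say that $\sigma$ carries the copairing and coproduct of $A$ to those of $A^{\rm op}$. The copairing and coproduct determine a Frobenius algebra. ∎

Thus the map in Theorem 3.3 takes values in the reversions. From now on we fix a reversion $\sigma$, and show that it has exactly one preimage.

Let $X$ be stable, with boundary and without bulk points. A decomposition of $X$ by arcs has only pieces $D_{0,3}$, so its amplitude is defined by $\sigma$, $\kappa$ and $t$ alone. Relation R1 holds because both of its sides equal $\mathrm{Cor}(D_{0,4})$. Moves of type 2 cannot occur here. By Lemma A.2, the amplitude is therefore independent of the arcs.

We call this amplitude $W(X)$. It is invariant under all homeomorphisms of $X$, and it equals $\mathrm{Cor}(X)$ if $X$ is oriented.

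### 4.2 Bulk points and holes

Suppose a boundary circle of a world sheet $Y$ carries exactly one boundary point. Sewing $t$ to this point gives a linear map $\tau:V(Y)\to V(Y')$, where the circle now carries two points. Let $\rho$ be the homeomorphism of $Y'$ that is supported in a collar of the circle and turns it half-way round, exchanging the two points. We call $x\in V(Y)$ *central* if
$$\rho_*\tau(x)=\tau(x).$$

Let $D=D_{1,1}$, with an orientation. Write $V(D;U)$ for its space with bulk label $U$, and put $b=\mathrm{Cor}(D)\in V(D;B)$.

**Lemma 4.2.** The map $f\mapsto f_*b$ is an isomorphism from $\mathrm{Hom}(B,U)$ onto the space of central vectors in $V(D;U)$.

*Proof.* Let $T:\mathcal C\boxtimes\mathcal C\to\mathcal C$ be the tensor product functor. Then $V(D;U)\cong\mathrm{Hom}(T(U^\vee),A)$. The vectors $\tau(x)$ and $\rho_*\tau(x)$ come from attaching $D$ to one or the other input of the multiplication of $A$. By [KLR, Sect. 4.3, relation R28], their equality is the centre condition on the morphism $T(U^\vee)\to A$.

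The full centre is universal for this condition. That is, the morphisms $T(U')\to A$ that satisfy it are exactly those of the form $\iota\circ T(g)$, and $g:U'\to B$ is unique [Da]. Apply this with $U'=U^\vee$, dualise $g$, and identify $B^\vee$ with $B$ by $\omega$. ∎

Now let $p$ be a framed bulk point of a world sheet $X$, which need not be orientable and may have arbitrary labels at its other points. Sewing $b$ to $p$ by (V2) gives a map
$$H_p:V(X;B^\vee)\to V(X^p).$$

**Lemma 4.3.** The map $H_p$ is injective. Its image is the space of vectors that are central at the new boundary circle.

*Proof.* Apply (V3) to the circle that separates $X$ from $D$. This gives
$$V(X^p)\cong\bigoplus_U V(X;U^\vee)\otimes V(D;U).$$
The same formula, with $D_{1,2}$ in place of $D$, describes the target of $\tau$. By (V2), both $\tau$ and $\rho_*$ act on the second tensor factors only.

By Lemma 4.2, the central vectors therefore form the subspace
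$$\bigoplus_U V(X;U^\vee)\otimes\mathrm{Hom}(B,U)\cong V(X;B^\vee).$$
By dinaturality, its inclusion into $V(X^p)$ is $H_p$. ∎

### 4.3 Parity and the crosscap state

*The parity.* Let $r$ be the reflection of $D$ that fixes both marked points and the ray at the bulk point. Using $\sigma$ at the boundary point, it gives maps $r_*:V(D;U)\to V(D;U^s)$. These are natural in $U$ and satisfy $r_*r_*=\mathrm{id}$.

The reflection extends to $D_{1,2}$. It commutes with $\tau$ by Lemma 4.1, and it conjugates $\rho$ to $\rho^{-1}$. Hence $r_*$ preserves central vectors. By Lemma 4.2 there is a unique $\Omega:B\to B^s$ with
$$r_*b=\Omega_*b.\tag{4.2}$$
Applying $r_*$ again gives $b=(\Omega^s\circ\Omega)_*b$. By the injectivity in Lemma 4.2, $\Omega$ is a parity.

The mapping class group of $D$ is generated by $r$. So (4.2) says that $\Omega$ is the unique parity for which $b$ is invariant.

*Invariance of the other oriented vertices.* For a world sheet $X$, let $X^+$ be obtained by opening a hole at every bulk point. Let $H$ be the composite of the corresponding maps $H_p$. It is injective by Lemma 4.3.

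A homeomorphism $f$ of $X$ induces a homeomorphism $f^+$ of $X^+$ that permutes the attached copies of $D$. Since $b$ is invariant, $Hf_*=f^+_*H$. If $X^+$ is stable, it follows that
$$Hx=W(X^+)\quad\Longrightarrow\quad x\text{ is invariant under all homeomorphisms of }X.\tag{4.3}$$

We have $H\omega=\mathrm{Cor}(An_{1,1})=W(An_{1,1})$, so (3.2) holds. The sewing functor $F_{\sigma,\Omega}$ is therefore defined. Moreover, $\omega$ identifies $B$ with $B^\vee$ compatibly with the parities, and under this identification $H_p$ is the map (2.2).

For $X=S_3$ and $X=D_{1,0}$, oriented sewing gives
$$H\,\mathrm{Cor}(X)=\mathrm{Cor}(X^+)=W(X^+).$$
By (4.3), these two vectors are invariant as well.

*The crosscap state.* We have $RP_1^+=Mb_1$. The vector $W(Mb_1)$ is central, because $\tau W(Mb_1)=W(Mb_2)$ is invariant under $\rho$. By Lemma 4.3 there is a unique $\Gamma\in F_{\sigma,\Omega}(RP_1)$ with
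$$H\Gamma=W(Mb_1).\tag{4.4}$$
It is invariant by (4.3).

### 4.4 End of the proof

We now have a set of vertices, consisting of $\Gamma$ and the values of $\mathrm{Cor}$ on the four orientable generators.

The eight relations on orientable surfaces hold because both of their sides equal $\mathrm{Cor}$. Relation R5 is equation (4.4). Relations R8 and R9 follow from Corollary 2.6 and Lemma 4.3.

Theorem 2.5 then gives a solution $Z$. On an oriented world sheet, $Z$ and $\mathrm{Cor}$ are sewn from the same vertices, so they agree. This proves existence.

For uniqueness, let $(\sigma,\Omega',Z')$ be any extension with the same $\sigma$. The invariance of $b$ forces $\Omega'=\Omega$. Relation R5 and the injectivity of $H$ force $Z'(RP_1)=\Gamma$. Thus $Z'$ and $Z$ agree on all five generators, and so $Z'=Z$. ∎

## A Proof of Theorem 2.5

We use the moves defined in the proof of Proposition 2.8. If R$j$ holds, then a move of type $j$ preserves the amplitude, by naturality and (2.1). Our task is therefore to connect decompositions by isotopies and by moves of the permitted types.

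The homeomorphisms of a generator act transitively on its bulk points and on its boundary points, and they can reverse the local orientation at any marked point. Hence the result of joining two generators along one cut is determined up to homeomorphism, together with that cut, by the two generators and the kind of cut. We use this to recognise the pairs $(X_j,P_j)$.

An *arc decomposition* is a decomposition without circles. Its pieces are copies of $D_{0,3}$ and $D_{1,1}$.

**Lemma A.1.** Every stable $X$ with $\partial X\ne\emptyset$ has an arc decomposition. All its arc decompositions have the same number $N(X)$ of arcs.

*Proof.* If $X$ is not a disc, it has a non-separating arc. Cutting along it preserves $e$ and increases $\chi$, so after finitely many steps we reach a disc. From a disc with $e\ge2$ we cut off a $D_{1,1}$ if there is a bulk point, and a $D_{0,3}$ otherwise. This leaves a disc with $e$ smaller by one. A disc with $e=1$ is a generator.

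Suppose $X$ has $n$ bulk points and $m$ boundary points. An arc decomposition has $e(X)$ pieces, of which $n$ are copies of $D_{1,1}$. Counting boundary points gives $2N+m=3(e(X)-n)+n$. ∎

Call an arc *essential* if it is a cut system by itself. The only inadmissible connected world sheets with a boundary point are $D_{0,1}$ and $D_{0,2}$. So an arc is inessential exactly when it cuts off a disc that contains no bulk point and at most one boundary point of $X$. It also follows that two disjoint essential arcs either form a cut system or bound a strip $D_{0,2}$. In the latter case they are isotopic.

Let $s$ be a segment with two distinct end points. An *ear at $s$* is an arc that cuts off a disc containing $s$, whose only marked points are the ends of $s$. An ear is the frontier of a regular neighbourhood of the closure of $s$. Hence all ears at $s$ are isotopic. Other segments have no ears.

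The next proof uses the surgery of arcs from [Ha].

**Lemma A.2.** Any two arc decompositions of a stable $X$ are related by isotopies and moves of types 1 and 2.

*Proof.* We use induction on $N(X)$. The case $N(X)=0$ is trivial, so let $N(X)\ge1$. Call two arc decompositions *equivalent* if they are related in the stated way.

Let $\alpha$ be an essential arc. By Lemma A.1 it lies in an arc decomposition. By the induction hypothesis for the pieces of $X|\alpha$, all arc decompositions that contain $\alpha$ are equivalent. Write $[\alpha]$ for their class. Isotopic arcs give the same class, and so do disjoint ones. We must show that $[\alpha]$ is independent of $\alpha$.

*Step 1: a reference arc.* Fix a segment $s$. We find an essential arc $\beta$ with an end on $s$, such that every essential ear at $s$ has class $[\beta]$.

Suppose first that there is an essential ear at $s$, and complete it to an arc decomposition. On one side of the ear lies a $D_{0,3}$ that meets no other cut. The piece on the other side is therefore a different one. Erasing the ear produces a $D_{0,4}$ or a $D_{1,2}$. The move of type 1 or 2 in this piece replaces the ear by an arc that ends on $s$. We take this arc as $\beta$.

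Suppose next that there is no essential ear at $s$, and take any arc decomposition. If none of its arcs ended on $s$, then $s$ would be a segment of one piece, and its ends would be marked points of $X$. Since $N(X)\ge1$ and $X$ is connected, that piece meets a cut. It would thus be a $D_{0,3}$ cut off by an essential ear at $s$, a contradiction. So some arc ends on $s$, and we take it as $\beta$.

*Step 2: surgery.* Let $\alpha$ be essential and transverse to $\beta$, with different end points. We prove that $[\alpha]=[\beta]$ by induction on $k=|\alpha\cap\beta|$. For $k=0$ the arcs are disjoint, and we are done.

For $k>0$, let $\delta$ be the part of $\beta$ from its end on $s$ to its first intersection with $\alpha$. The union $\alpha\cup\delta$ is a tree. A thin regular neighbourhood $M$ of it is therefore a disc, whether or not $X$ is orientable.

The frontier of $M$ consists of three arcs. One is parallel to $\alpha$. Each of the other two, $\alpha'$ and $\alpha''$, follows one half of $\alpha$ and then $\delta$. Both are disjoint from $\alpha$, and together they meet $\beta$ in $k-1$ points.

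If $\alpha'$ is essential, then $[\alpha]=[\alpha']=[\beta]$ by induction. The same holds if $\alpha''$ is essential.

Otherwise each of $\alpha'$ and $\alpha''$ cuts off a disc with no bulk point and at most one boundary point. Neither disc contains $\alpha$, because every arc inside such a disc is inessential. So both discs lie outside $M$.

Together with the half of $M$ that contains $\delta$, these two discs form a disc cut off by $\alpha$. Since $\alpha$ is essential, each of the two must contain exactly one boundary point. The end of $\delta$ lies between these two points, so they are the ends of $s$. Hence $\alpha$ is an ear at $s$, and $[\alpha]=[\beta]$ by Step 1. ∎

**Lemma A.3.** Let $X$ be stable with $\partial X\neq\emptyset$. Every decomposition $P$ of $X$ can be turned into an arc decomposition by moves of types 3, 4, 5, 10 and 11. If $P$ has no piece $D_{1,0}$, then types 3, 4 and 5 suffice.

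*Proof.* Suppose $P$ contains a circle. We give a move that lowers the number of circles and creates no piece $D_{1,0}$.

*Case 1: some circle $\gamma\in P$ has a piece $D_{1,1}$ on one side.* That piece has only one bulk point, so the piece on the other side is a different one. There are four possibilities.

| other piece | result of erasing $\gamma$ | type of move |
|---|---|---|
| $S_3$ | $D_{2,1}$ | 3 |
| $D_{1,1}$ | $An_{1,1}$ | 4 |
| $RP_1$ | $Mb_1$ | 5 |
| $D_{1,0}$ | $An_{1,0}$ | 10 |

In each case the move replaces $\gamma$ by arcs.

*Case 2: there is no such circle.* Then every piece adjacent to a circle is a copy of $S_3$, $RP_1$ or $D_{1,0}$. These have no boundary points, so they are adjacent to no arc. Since $X$ is connected, all pieces are of these three kinds.

As $\partial X\neq\emptyset$, one of the pieces is a $D_{1,0}$. Its neighbour is not a cap, because $X$ is stable. So the neighbour is an $S_3$, and erasing the circle between them produces a $D_{2,0}$. The move of type 11 replaces this circle by an arc.

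Types 10 and 11 were used only in the presence of a piece $D_{1,0}$. The lemma follows by induction on the number of circles. ∎

*Proof of Theorem 2.5.* For (a) and (b), use Lemma A.3 to turn $P$ and $Q$ into arc decompositions. Then apply Lemma A.2.

For (c), remove a small disc around each bulk point. This gives a compact surface of negative Euler characteristic. Replace each cut that bounds a piece $RP_1$ by the core of the corresponding Möbius band. In this way the decompositions of $X$ correspond to pants decompositions by one-sided and two-sided curves.

By [HT] in the orientable case and [PP] in general, any two such pants decompositions are related by isotopies and the following four moves:

- in a four-holed sphere, replace a curve by one with intersection number two;
- in a one-holed torus, replace a curve by one that crosses it once;
- in a two-holed projective plane, exchange the two one-sided curves;
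- in a one-holed Klein bottle, replace two disjoint one-sided curves by a two-sided curve that crosses each of them once, or conversely.

These are our moves of types 6–9, which proves (c).

It remains to prove the last assertion. A solution restricts to a set of vertices, and it satisfies $Z(X)=Z(P)$ for every decomposition $P$ of $X$. So it is determined by its vertices, and these satisfy R1–R11.

Conversely, suppose a set of vertices satisfies R1–R11. By (b) and (c), the element $Z(X):=Z(P)$ is well defined; for a cap, the only decomposition is the empty one. This family is preserved by homeomorphisms, since $f_*Z(P)=Z(fP)$. To see that it is preserved by $\mathrm{sew}_E$, complete $E$ to a decomposition and apply (2.1). ∎
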